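\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{observation}[definition]{Observation}
\newtheorem{claim}[definition]{Claim}

\renewcommand{\phi}{\varphi}
\newcommand{\UF}{\ensuremath{\mathrm{UF}_1^{=}}}
\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\NEXP}{\ensuremath{\mathrm{NEXPTIME}}}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\live}{\mathrm{live}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Complexity of Uniform One-Dimensional Fragment with Equality: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The uniform one-dimensional fragment \UF{} extends two-variable logic to relations of any arity. Its quantifiers come in blocks that leave at most one variable free, the non-unary atoms of a block share one set of variables, and equality is exempt from the latter restriction. Kiero\'nski and Kuusisto proved that \UF{} has the exponential model property, and that its satisfiability and finite satisfiability problems are \NEXP-complete. In this article we give a short proof of their theorem. The small model is a subset of a given model in which some facts are read through a transposition of two elements. The proof uses no normal form, does not separate rare types from frequent ones, and has no conflicts between assignments to rule out. It gives every satisfiable sentence $\phi$ a model with at most $|\phi|^3 2^{|\phi|}$ elements.
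\end{abstract}

\section{Introduction}

The finite model property of two-variable logic \FOt{} is due to Mortimer \cite{Mor75}. Gr\"adel, Kolaitis and Vardi \cite{GKV97} showed that models of exponential size suffice, which together with the lower bound of Lewis \cite{Lew80} makes the satisfiability problem \NEXP-complete. Their construction preserves the elements of unique type, called \emph{kings}, and adds three sets that supply witnesses to one another in a cycle. A graph-theoretic proof was later given in \cite{MT19}.

Two variables can say little about relations of arity three or more. The \emph{uniform one-dimensional fragment} of Hella and Kuusisto \cite{HK14} removes this limitation. Kiero\'nski and Kuusisto \cite{KK14} proved that even its version \UF{} with free use of equality has the exponential model property and is \NEXP-complete. Other small model constructions have since been found for related logics, by Hall's theorem and the probabilistic method \cite{FK25}, and through Maslov's class $\overline{\mathrm{K}}$ \cite{FKM24}. These do not admit equality. For \UF{} itself we know of no proof other than that of \cite{KK14}.

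That proof follows \cite{GKV97}. It passes to a Scott normal form and then selects the kings, an auxiliary set for witnesses of a special kind, and a court containing both. It adds three sets of fresh elements, assigns witnesses in four cases, proves that the assignments do not conflict, and completes the remaining tables. Much of this work is caused by equality: a sentence can bound the number of elements of a type, so elements cannot be duplicated at will.

In this article we prove the same theorem \emph{without duplicating any element}. We take one element of each colour in a given model, where a colour is a slightly enriched $1$-type, and add witnesses three times. An element added in the last round then imitates the representative of its colour. The imitation is expressed by the \emph{transposition} that exchanges the two. A transposition respects equality, so no type has to be counted. Every fact of the new structure is given by one formula, so there are no conflicts and nothing to complete. A single induction verifies the construction for an arbitrary sentence. The resulting bound is $|\phi|^3 2^{|\phi|}$; the bound in \cite{KK14} is $8|\phi|^3 2^{|\phi|}$, for sentences in normal form. The results of \cite{KK14} on expressivity and counting quantifiers are not considered here.

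Several ingredients come from earlier work. Closing a small set under witnesses a fixed number of times, and redirecting the witnesses of the other elements, is a known technique for \FOt{} over trees and orders; see \cite{BCK17,BG23,BKS26} and the related argument in \cite{ZH16}. These are the closest predecessors of our construction. They start from several realizations of each type and reassign $2$-types pair by pair. Live variables, imitation of a pattern element, and the need to watch for witnesses whose live part omits the witnessed element are all from \cite{KK14}. Copying facts along a map is the pull operation of \cite{FK25}, and elements are cloned in \cite{IK18}. Classifying elements by the subformulas they satisfy is the idea of filtration in modal logic. What we add is the use of one representative and one transposition per element, together with a colouring under which this suffices for all of \UF{}.

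\section{Preliminaries}

Vocabularies consist of relation symbols of positive arity. Structures $\str{A},\str{B}$ have nonempty domains $A,B$. The number of symbols in a formula $\phi$ is denoted by $|\phi|$. Functions act on tuples coordinatewise.

Let $V$ be a set of variables. A \emph{$V$-atom} is a formula $R(z_1,\ldots,z_l)$ with $\{z_1,\ldots,z_l\}=V$, where $R$ is a relation symbol other than equality. A \emph{unary atom} is a formula $R(z,\ldots,z)$. The logic \UF{} is the least set of formulas that satisfies the following conditions.
\begin{enumerate}
\item It contains $\top$, $\bot$, all unary atoms and all equalities $x=y$, and it is closed under Boolean connectives.
\item Let $x_0,\ldots,x_k$ be distinct variables, $k\geq 1$, and let $V\subseteq\{x_0,\ldots,x_k\}$. Let $\psi$ be a Boolean combination of $V$-atoms and of \UF-formulas whose free variables are among $x_0,\ldots,x_k$. Then
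\[
\chi(x_0)\ :=\ \exists x_1\ldots\exists x_k\,\psi
\]
is a \UF-formula.
\end{enumerate}
We call $\chi$ a \emph{block} and $\psi$ its \emph{matrix}. The matrix may contain quantifiers. The variable $x_0$ need not occur in $\psi$, so the second rule also produces the blocks without free variables, and the logic is that of \cite{KK14}. For such a block, $\str{A}\models\chi[a]$ just means $\str{A}\models\chi$. Universal quantifiers are expressed by negation.

We fix a derivation of each formula by these rules. Its blocks are the ones formed in the derivation, and each comes with its own $x_0,\ldots,x_k$, $V$ and $\psi$. A sentence is a Boolean combination of blocks without free variables. The existential closure of a \UF-formula is a \UF-sentence of linear length, so for satisfiability it is enough to consider sentences.

Given a block $\chi$ and a tuple $\bar a=(a_0,\ldots,a_k)$ of values for its variables, possibly with repetitions, the \emph{live set} of $\bar a$ is
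\[
\live_\chi(\bar a)\ :=\ \{\,a_i \mid x_i\in V\,\}.
\]
The following is immediate from the definitions.

\begin{observation}\label{o:matrix}
The matrix of a block $\chi$ is a Boolean combination of $\top$, $\bot$ and
\begin{enumerate}\itemsep0pt
\item[(a)] equalities,
\item[(b)] unary atoms and blocks shorter than $\chi$,
\item[(c)] $V$-atoms. Under an assignment $\bar a$, the set of arguments of each of these is exactly $\live_\chi(\bar a)$.
\end{enumerate}
\end{observation}

\section{Complexity of \UF}

Let $\phi$ be a \UF-sentence, let $\tau$ be the set of its relation symbols, and let $\str{A}$ be a $\tau$-structure, finite or infinite, such that $\str{A}\models\phi$. We construct a small model $\str{B}$ of $\phi$.

\step{Colours.}
For every block $\chi=\exists x_1\ldots\exists x_k\,\psi$ of $\phi$ and every $a\in A$ with $\str{A}\models\chi[a]$, fix a \emph{witness}, that is, a tuple
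\[
w_\chi(a)=(a,a_1,\ldots,a_k)\quad\text{such that}\quad\str{A}\models\psi[w_\chi(a)].
\]
We say that $a$ is \emph{live for $\chi$} if $a\in\live_\chi(w_\chi(a))$. The \emph{colour} of $a$ records which symbols $R\in\tau$ satisfy $\str{A}\models R(a,\ldots,a)$ and, for each block $\chi$ of $\phi$, which of three possibilities occurs: $\chi$ is false at $a$; it is true and $a$ is live for $\chi$; it is true and $a$ is not live for $\chi$.

\step{Universe.}
Let $W_0\subseteq A$ contain exactly one element of each colour occurring in $\str{A}$. For $i=0,1,2$, let $W_{i+1}$ consist of $W_i$ and all entries of all witnesses $w_\chi(a)$ with $a\in W_i$. The universe of $\str{B}$ is $B:=W_3$.

Suppose $\phi$ has $q$ occurrences of quantifiers. Then it has at most $q$ blocks, so there are at most $2^{|\tau|}3^q\leq 2^{|\tau|+2q}\leq 2^{|\phi|}$ colours. The witnesses of one element contain at most $q$ other elements in total, so $|W_{i+1}|\leq(q+1)|W_i|$. Hence
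\[
|B|\ \leq\ (q+1)^3\,2^{|\phi|}\ \leq\ |\phi|^3\,2^{|\phi|}.
\]

\step{Relations.}
For $a\in A$, let $a^*$ be the element of $W_0$ with the colour of $a$. Let $t_a$ be the permutation of $A$ that exchanges $a$ and $a^*$ and fixes everything else. For $S\subseteq B$, put
\[
\sigma_S\ :=\
\begin{cases}
t_c & \text{if } S\setminus W_1=\{c\} \text{ for some } c\notin W_2,\\
\mathrm{id} & \text{otherwise.}
\end{cases}
\]
All these permutations preserve colours. For $R\in\tau$ and a tuple $\bar c$ over $B$ whose set of entries is $S$, define
\begin{equation}\label{e:def}
\str{B}\models R(\bar c)\quad\Longleftrightarrow\quad\str{A}\models R(\sigma_S(\bar c)).
\end{equation}
This completes the definition of $\str{B}$. Informally, each $c\in W_3\setminus W_2$ takes over the role of $c^*$ towards $W_1$, and all other facts are inherited from $\str{A}$.

\begin{claim}\label{c:main}
Let $\theta$ be a unary $\tau$-atom or a block of $\phi$. For all $b\in B$, we have $\str{B}\models\theta[b]$ iff $\str{A}\models\theta[b]$.
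\end{claim}

\begin{proof}
For unary atoms this follows from (\ref{e:def}), since $\sigma_{\{b\}}(b)$ has the colour of $b$. For blocks we use induction on length. Consider a block $\chi=\exists x_1\ldots\exists x_k\,\psi$.

Let $\bar b\in B^{k+1}$ and $L=\live_\chi(\bar b)$. We first show that for every colour-preserving permutation $\pi$ of $A$ \emph{that agrees with $\sigma_L$ on $L$},
\begin{equation}\label{e:transfer}
\str{B}\models\psi[\bar b]\quad\Longleftrightarrow\quad\str{A}\models\psi[\pi(\bar b)].
\end{equation}
It suffices to compare the constituents of $\psi$ listed in Observation \ref{o:matrix}. Those of kind (a) have the same truth value on both sides because $\pi$ is injective. Those of kind (b) do because the claim already holds for them and $\pi$ preserves colours. Those of kind (c) do by (\ref{e:def}), because their set of arguments is $L$. This proves (\ref{e:transfer}).

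Assume $\str{B}\models\chi[b]$, so that $\str{B}\models\psi[\bar b]$ for some $\bar b$ beginning with $b$. Taking $\pi=\sigma_L$ in (\ref{e:transfer}) gives $\str{A}\models\chi[\sigma_L(b)]$. As $\sigma_L(b)$ has the colour of $b$, we get $\str{A}\models\chi[b]$.

Conversely, assume $\str{A}\models\chi[b]$. We need a tuple $\bar b\in B^{k+1}$ that begins with $b$ and satisfies $\psi$ in $\str{B}$. In each case below, $L$ is the live set of the chosen tuple.

\step{Case 1.} Either $b\in W_1$, or $b\in W_2$ and $b$ is live for $\chi$. Then $b$ keeps its witness: let $\bar b:=w_\chi(b)$, a tuple over $W_3=B$. If $b\in W_1$, then $L\subseteq W_2$. Otherwise $L$ contains the element $b$ of $W_2\setminus W_1$. In both situations $\sigma_L=\mathrm{id}$, and (\ref{e:transfer}) with $\pi=\mathrm{id}$ gives $\str{B}\models\psi[\bar b]$.

\step{Case 2.} Case 1 does not apply; in particular, $b\notin W_1$. Then $b$ borrows the witness of $b^*$, which exists because the two have the same colour. Let $\bar b:=t_b(w_\chi(b^*))$. Since $w_\chi(b^*)$ lies in $W_1$, the tuple $\bar b$ is obtained from it by writing $b$ for each occurrence of $b^*$. Thus $\bar b$ begins with $b$ and lies in $(W_1\setminus\{b^*\})\cup\{b\}\subseteq B$. Moreover, $b\in L$ iff $b^*$ is live for $\chi$, which by the definition of colours holds iff $b$ is live for $\chi$.
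\begin{itemize}\itemsep0pt
\item If $b\in L$, then $b\notin W_2$, as Case 1 does not apply. Since $L\setminus W_1=\{b\}$, we have $\sigma_L=t_b$.
\item If $b\notin L$, then $L\subseteq W_1\setminus\{b^*\}$, so both $\sigma_L$ and $t_b$ fix $L$ pointwise.
\end{itemize}
Hence (\ref{e:transfer}) applies with $\pi=t_b$. Since $t_b(\bar b)=w_\chi(b^*)$ satisfies $\psi$ in $\str{A}$, we obtain $\str{B}\models\psi[\bar b]$.
\end{proof}

The sentence $\phi$ is a Boolean combination of blocks without free variables, and $B$ is nonempty. Claim \ref{c:main} therefore gives $\str{B}\models\phi$, and the exponential model property follows.

\begin{theorem}\label{t:small}
Every satisfiable \UF-sentence $\phi$ has a model with at most $|\phi|^3 2^{|\phi|}$ elements.
\end{theorem}

As an illustration, let $\phi$ say that every element has an $R$-successor and that $R$ is asymmetric, and let $\str{A}$ be $\mathbb{N}$ with the successor relation. There is one colour. With $W_0=\{0\}$ we get $W_i=\{0,\ldots,i\}$. The element $3$ imitates $0$ towards $\{0,1\}$, and $\str{B}$ has the edges $0\to1\to2\to3\to1$. Had we let $2$ imitate $0$ instead, the edge $1\to2$ would have been overwritten. This is the reason for the third round.

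It remains to derive the complexity bounds.

\begin{theorem}\label{t:complexity}
The satisfiability and finite satisfiability problems for \UF{} coincide and are \NEXP-complete.
\end{theorem}

\begin{proof}
The problems coincide by Theorem \ref{t:small}. Given a sentence $\phi$, let $n=|\phi|$ and $N=n^3 2^n$, and guess a structure with at most $N$ elements over the symbols of $\phi$. There are at most $n$ symbols, each of arity at most $n$, so the relations take at most $nN^n$ bits. Then evaluate the subformulas of $\phi$, from the inside out, under each of the at most $N^n$ assignments to the variables of $\phi$, and accept if $\phi$ is true. This takes time $2^{O(n^2)}$ and is correct by Theorem \ref{t:small}.

For hardness we use, as does \cite{KK14}, the classical fact that satisfiability of relational \FOt-sentences is \NEXP-hard \cite{Lew80,GKV97}. Every such sentence belongs to \UF{}, because an atom in the variables $x,y$ is an equality, a unary atom or an $\{x,y\}$-atom, and each quantifier leaves at most one variable free.
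\end{proof}

\end{document}
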